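\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}

\title[A short proof for the Eulerian heat equation]
{A short proof of global existence for the Eulerian heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eulerian heat equation is a degenerate parabolic system, introduced by Brenier and Duan
as a gradient flow of closed $(d-1)$-forms. They proved that superpositions of loops moving by
the linear heat equation are global dissipative solutions of it. We give a short proof of this
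theorem. By the chain rule, the differences between the derivatives of a loop and the trial
fields solve a linear symmetric system of first order. The relative entropy identity is the
energy identity of that system. We also recover the weak-strong uniqueness theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, many parabolic equations have been
understood as gradient flows of densities for a transportation metric. Brenier and Duan
\cite{BD} found an example in which a closed $(d-1)$-form, that is, a divergence-free vector
field $B$, is transported together with the density $\rho$. On the torus $\T^d=(\R/\Z)^d$, the
steepest descent of $\int|B|^2/(2\rho)$ for the metric $\int\rho|v|^2$ is their
\emph{Eulerian heat equation}
\begin{gather}
\label{heat1}
\partial_t B+\nabla\cdot\left(\frac{B\otimes P-P\otimes B}{\rho}\right)=0,\qquad
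\nabla\cdot B=0,\\
\label{heat2}
\partial_t\rho+\nabla\cdot P=0,\qquad
P=\nabla\cdot\left(\frac{B\otimes B}{\rho}\right).
\end{gather}
Here the divergence of a matrix acts on its second index, and $(\nabla b)_{ij}=\partial_jb^i$.
For a $C^1$ solution with $\rho>0$, put $b=B/\rho$ and $v=P/\rho$. Since
$\nabla\cdot(\rho b)=0$ and $\partial_t\rho+\nabla\cdot(\rho v)=0$, the other two equations
reduce to
\begin{equation}
\label{nc}
\partial_tb+(v\cdot\nabla)b=(b\cdot\nabla)v,\qquad v=(b\cdot\nabla)b.
\end{equation}

In general $B$, $\rho$ and $P$ are measures. For a vector measure $U$ and a continuous field
$Q$ of positive definite symmetric matrices, $\int U^{\tr}QU/\rho$ means
$\int w^{\tr}Qw\,d\rho$ if $\rho\ge0$ and $U=w\rho$, and $+\infty$ otherwise. This agrees with
the definition by duality used in \cite{BD} (see \cite{DT} and \cite[Section 3.1]{Du}).
Integrals in time involving $P$ are integrals of measures on space-time, where $B$ and $\rho$
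stand for $B(t)\,dt$ and $\rho(t)\,dt$.

To trial fields $b^*,v^*\in C^1([0,T]\times\T^d;\R^d)$ one attaches the operator
$D_t^*=\partial_t+v^*\cdot\nabla$, the functions
\begin{gather*}
\rL_1=|v^*|^2+D_t^*\left(\frac{|b^*|^2}{2}\right)-(b^*\cdot\nabla)(b^*\cdot v^*),\\
\rL_2=-D_t^*b^*+(b^*\cdot\nabla)v^*,\qquad \rL_3=-v^*+(b^*\cdot\nabla)b^*,
\end{gather*}
the matrices
\[
Q_r=\begin{pmatrix}
rI_d-\nabla v^*-(\nabla v^*)^{\tr}&\nabla b^*-(\nabla b^*)^{\tr}\\
(\nabla b^*)^{\tr}-\nabla b^*&2I_d
\end{pmatrix},\qquad r\in\R,
\]
and a constant $r_0$ such that $Q_{r_0}\ge I_{2d}$ everywhere. The notion of solution of
\cite{BD} is the following.

\begin{definition}\label{def}
Let $t\in[0,T]\mapsto(B,\rho)(t)$ be a weakly-$*$ continuous family of finite measures on
$\T^d$ with values in $\R^d\times\R$, and let $P$ be a finite $\R^d$-valued measure on
$[0,T]\times\T^d$. The triple $(B,\rho,P)$ is a dissipative solution of
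{\rm(\ref{heat1},\ref{heat2})} with initial data $(B_0,\rho_0)$, $\rho_0\ge0$, when:

{\bf(i)} $(B,\rho)(0)=(B_0,\rho_0)$, and $\nabla\cdot B=0$, $\partial_t\rho+\nabla\cdot P=0$
as distributions;

{\bf(ii)} for all trial fields, all $r\ge r_0$ and all $t\in[0,T]$,
\begin{equation}
\label{diss}
e^{-rt}E(t)+\int_0^te^{-rt'}
\left[\int_{\T^d}\frac{\tU^{\tr}Q_r\tU}{2\rho}-R\right](t')\,dt'\le E(0)<+\infty,
\end{equation}
where $\tU=(B-\rho b^*,P-\rho v^*)$ and
\[
E=\int_{\T^d}\frac{|B-\rho b^*|^2}{2\rho},\qquad
R=\int_{\T^d}\rho\,\rL_1+B\cdot\rL_2+P\cdot\rL_3.
\]
\end{definition}

By a loop in $\T^d$ we mean a locally absolutely continuous map $X:\R\to\R^d$ such that
$X(s+1)=X(s)+N$ for some $N\in\Z^d$. The main result of \cite{BD} is an explicit global
solution for data made of loops.

\begin{theorem}\label{theorem1}
Let $X_0(\cdot,a)$ be a measurable family of loops, indexed by a probability space $(\A,\mu)$,
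and let
\[
(B_0,\rho_0)(x)=\int_\A\int_{\R/\Z}\delta(x-X_0(s,a))\,(\partial_sX_0(s,a),1)\,ds\,d\mu(a).
\]
Assume that
\begin{equation}
\label{cond}
\int_{\T^d}\frac{|B_0|^2}{\rho_0}
=\int_\A\int_{\R/\Z}|\partial_sX_0(s,a)|^2\,ds\,d\mu(a)<+\infty.
\end{equation}
Let the loops $X(t,\cdot,a)$ solve $\partial_tX=\partial^2_{ss}X$ with
$X(0,\cdot,a)=X_0(\cdot,a)$. Then, for every $T>0$,
\[
(B,\rho,P)(t,x)=\int_\A\int_{\R/\Z}\delta(x-X(t,s,a))\,
(\partial_sX,1,\partial_tX)(t,s,a)\,ds\,d\mu(a)
\]
is a dissipative solution on $[0,T]$ with initial data $(B_0,\rho_0)$.
\end{theorem}

It comes with a weak-strong uniqueness statement.

\begin{theorem}\label{theorem2}
A classical solution $(B,\rho,P)$ of {\rm(\ref{heat1},\ref{heat2})}, that is, a $C^1$ solution
on $[0,T]\times\T^d$ with $\rho>0$, is a dissipative solution, and it is the only one with its
initial data.
\end{theorem}

The only earlier proof of Theorem \ref{theorem1} known to us is the one in \cite{BD}. Its core
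is a formula for the time derivative of the relative entropy of one loop, to which the appendix
of that paper is devoted. There the entropy is expanded into three terms, which are
differentiated separately. The field $v^*$ is brought in by completing a square, and the result
is regrouped by means of six auxiliary coefficients and four integrations by parts.

We remove this computation. Instead of the entropy, we differentiate the two differences
$\partial_sX-b^*(t,X)$ and $\partial_tX-v^*(t,X)$, which takes one line each. They solve a
linear symmetric system whose source is $(\rL_2,\rL_3)$ and whose term of order zero has
symmetric part $Q_0/2$. All the terms of \eqref{diss} thus appear already grouped, in an
identity that holds pointwise. Apart from it, the proof of Theorem \ref{theorem1} needs only
the Fourier series solution of the heat equation and Jensen's inequality.

\subsection*{Miscellaneous remarks}

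\subsubsection*{Remark 1}
The passage from one loop to a superposition by convexity, and the uniqueness argument in
Section \ref{sec:unique}, follow \cite{BD}. We also check three points left implicit there:
condition (i), the behaviour at $t=0$, and the fact that classical solutions are dissipative.

\subsubsection*{Remark 2}
Subtracting a trial field and estimating the energy of the difference is a classical device. It
underlies Lions' dissipative solutions of the Euler equations \cite{Li}, and it is used along
particle trajectories in mean-field limits, for instance in \cite{CC}. The energy identity for
symmetric systems goes back to Friedrichs \cite{Fr}. Brenier and Yong \cite{BY} observed that
the related augmented Born--Infeld system is symmetric in non-conservative variables. For a
parabolic limit of that system, Duan \cite{Du} writes the remainder as a pairing of differences
with residuals, as we do in \eqref{R}. Our contribution is to derive the identity of \cite{BD}
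from the symmetric system \eqref{system} along the loop.

\section{The heat equation for loops as a symmetric system}
\label{sec:identity}

Let $X(t,s)$ be a smooth solution of $\partial_tX=\partial^2_{ss}X$. Its derivatives
$p=\partial_sX$ and $q=\partial_tX$ satisfy
\begin{equation}
\label{pq}
\partial_tp=\partial_sq,\qquad q=\partial_sp.
\end{equation}
Fix trial fields $b^*,v^*$, and evaluate all functions of $(t,x)$ at $(t,X(t,s))$. Set
\[
\xi=p-b^*,\qquad\eta=q-v^*,\qquad W=(\xi,\eta),\qquad \rL=(\rL_2,\rL_3).
\]
For a $C^1$ vector field $f$, the chain rule reads
\begin{equation}
\label{chain}
\partial_s[f(t,X)]=(b^*\cdot\nabla)f+(\nabla f)\xi,\qquad
\partial_t[f(t,X)]=D_t^*f+(\nabla f)\eta.
\end{equation}
From \eqref{pq} and \eqref{chain},
\begin{alignat*}{2}
\partial_t\xi-\partial_s\eta&=\partial_s[v^*(t,X)]-\partial_t[b^*(t,X)]
&&=\rL_2+(\nabla v^*)\xi-(\nabla b^*)\eta,\\
\eta-\partial_s\xi&=\partial_s[b^*(t,X)]-v^*
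&&=\rL_3+(\nabla b^*)\xi.
\end{alignat*}
In matrix form, this is
\begin{equation}
\label{system}
\begin{pmatrix}\partial_t\xi-\partial_s\eta\\-\partial_s\xi\end{pmatrix}+MW=\rL,
\qquad
M=\begin{pmatrix}-\nabla v^*&\nabla b^*\\-\nabla b^*&I_d\end{pmatrix},
\end{equation}
and $M+M^{\tr}=Q_0$. Take the scalar product of \eqref{system} with $e^{-rt}W$. Since
$W^{\tr}Q_rW=W^{\tr}Q_0W+r|\xi|^2$, we obtain
\begin{equation}
\label{local}
\partial_t\left(e^{-rt}\frac{|\xi|^2}{2}\right)
+e^{-rt}\left(\frac{W^{\tr}Q_rW}{2}-W\cdot\rL\right)=e^{-rt}\,\partial_s(\xi\cdot\eta).
\end{equation}
Finally, the Leibniz rule gives $\rL_1=-b^*\cdot\rL_2-v^*\cdot\rL_3$. Hence, for any
$(B,\rho,P)$, the remainder in Definition \ref{def} is
\begin{equation}
\label{R}
R=\int_{\T^d}\tU\cdot\rL.
\end{equation}

\section{Dissipative solutions}

\subsection{Proof of Theorem \ref{theorem1}}

Write $\langle f\rangle=\int_\A\int_{\R/\Z}f\,ds\,d\mu$. By \eqref{cond}, for almost every $a$
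the periodic function $X_0(s,a)-sN(a)$ belongs to $H^1(\R/\Z)$. Its Fourier series shows that
$X(\cdot,\cdot,a)$ is smooth for $t>0$, is continuous in $t\ge0$ with values in
$H^1(0,1)\subset C([0,1])$, and satisfies
\begin{equation}
\label{energy}
\int_{\R/\Z}|p(t)|^2\,ds+2\int_0^t\int_{\R/\Z}|q|^2\,ds\,dt'
=\int_{\R/\Z}|\partial_sX_0|^2\,ds.
\end{equation}
The right-hand side is $\mu$-integrable. So $P$ is a finite measure and, by dominated
convergence, $(B,\rho)$ is weakly-$*$ continuous, with initial value $(B_0,\rho_0)$. The two
equations in (i), tested against $\phi\in C_c^\infty((0,T)\times\T^d)$, say that
$\partial_s[\phi(t,X)]$ and $\partial_t[\phi(t,X)]$ have zero integral in $(t,s,a)$, which is
clear.

To prove (ii), integrate \eqref{local} over $s\in\R/\Z$, which removes its right-hand side.
Then integrate over $[\varepsilon,t]$, let $\varepsilon\to0$, and average over $a$. The
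continuity in $H^1$ and \eqref{energy} justify these steps, and we get
\begin{equation}
\label{mean}
e^{-rt}\frac{\langle|\xi(t)|^2\rangle}{2}
+\int_0^te^{-rt'}\left\langle\frac{W^{\tr}Q_rW}{2}-W\cdot\rL\right\rangle dt'
=\frac{\langle|\xi(0)|^2\rangle}{2}.
\end{equation}
We compare this with \eqref{diss} term by term.

The measures $\rho$ and $\tU$ are the images of $dt\,ds\,d\mu$ and $W\,dt\,ds\,d\mu$ under the
map $(t,s,a)\mapsto(t,X)\in[0,T]\times\T^d$. Therefore $R=\langle W\cdot\rL\rangle$ by
\eqref{R}, and $\tU=w\rho$, where $w(t,X)$ is the conditional mean of $W$ given this map. As
$Q_r$ is a function of $(t,X)$ and $Q_r\ge0$, Jensen's inequality yields
\[
\int_0^te^{-rt'}\int_{\T^d}\frac{\tU^{\tr}Q_r\tU}{\rho}\,dt'
=\int_0^te^{-rt'}\langle w^{\tr}Q_rw\rangle\,dt'
\le\int_0^te^{-rt'}\langle W^{\tr}Q_rW\rangle\,dt'.
\]
Likewise, at each fixed time, $\rho$ and $B$ are the images of $ds\,d\mu$ and $p\,ds\,d\mu$
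under $X$. In the expansions of $\langle|p-b^*|^2\rangle$ and $2E$, the terms containing $b^*$
are then the same, so
\[
\langle|\xi|^2\rangle-2E=\langle|p|^2\rangle-\int_{\T^d}\frac{|B|^2}{\rho}.
\]
This quantity is nonnegative by Jensen's inequality, and it vanishes at $t=0$ by \eqref{cond}.
Thus the left-hand side of \eqref{diss} is at most that of \eqref{mean}, while their
right-hand sides are equal and finite. This proves (ii). \qed

\subsection{Proof of Theorem \ref{theorem2}}
\label{sec:unique}

Let $b=B/\rho$, $v=P/\rho$ and $D_t=\partial_t+v\cdot\nabla$. Replace $X$, $p$, $q$, and the
derivatives $\partial_s$, $\partial_t$ along the loop, by $x$, $b$, $v$, and $b\cdot\nabla$,
$D_t$. Then \eqref{pq} becomes \eqref{nc}, and \eqref{chain} stays true. The derivation of
\eqref{local} used only these relations and the Leibniz rule, so \eqref{local} holds after the
same replacement, with $\rho W=\tU$. Integrate it against $\rho\,dx\,dt$, using
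\[
\int_{\T^d}\rho\,(b\cdot\nabla)f=0,\qquad
\int_{\T^d}\rho\,D_tf=\frac{d}{dt}\int_{\T^d}\rho f .
\]
By \eqref{R}, the result is \eqref{diss} with equality. Condition (i) is part of the system,
so $(B,\rho,P)$ is a dissipative solution.

Now let $(B',\rho',P')$ be a dissipative solution with the same initial data, and test it with
$(b^*,v^*)=(b,v)$. Then $E(0)=0$, and $R=0$ because $\rL=0$ by \eqref{nc}. The two remaining
terms of \eqref{diss} are nonnegative, hence zero. As $Q_r\ge I_{2d}$, this means that
$B'=\rho'b$ and $P'=\rho'v$. So $\sigma=\rho'-\rho$ solves
$\partial_t\sigma+\nabla\cdot(\sigma v)=0$ with $\sigma(0)=0$. Consequently
$\int_{\T^d}\phi(t)\,\sigma(t)=0$ for all $t$ and every $C^1$ solution of $D_t\phi=0$. Since
$v$ is $C^1$, the method of characteristics provides such a $\phi$ with any prescribed $C^1$
value at any given time. Hence $\sigma=0$ and $(B',\rho',P')=(B,\rho,P)$. \qed

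\end{document}
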